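\documentclass[11pt,a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\area}{area}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\clC}{\widehat{\C}}
\newcommand{\bd}{\partial}
\newcommand{\bdd}{\partial \D}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Escaping boundary points of Baker domains]{Escaping boundary points of Baker domains:\\ a short proof in any degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

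\begin{abstract}
Bara\'nski, Fagella, Jarque and Karpi\'nska found a dichotomy for simply connected invariant Baker domains of finite degree or, more generally, with a non-singular Denjoy--Wolff point. With respect to harmonic measure, a typical boundary orbit escapes to infinity in the hyperbolic and simply parabolic cases, and is dense in the boundary in the doubly parabolic case. We give a short proof by classical function theory. The escaping case comes down to the Schwarz--Pick Lemma, Littlewood's subordination inequality and Parseval's identity, and needs no assumption on the degree or on the Denjoy--Wolff point.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{sec:intro}

Let $f:\C\to\clC$ be a transcendental meromorphic map. Its \emph{Fatou set} is the largest open set on which the iterates $f^n$ are defined and form a normal family, and the remaining points make up the \emph{Julia set} $\mathcal J(f)$. The \emph{escaping set} $\mathcal I(f)$ consists of the points whose orbits are defined for all time and tend to infinity. An \emph{invariant Baker domain} is a component $U$ of the Fatou set with $f(U)\subset U\subset\mathcal I(f)$. We are interested in whether the boundary points of $U$ escape as well.

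Rippon and Stallard proved that almost all of them do, in the sense of harmonic measure, if some orbit in $U$ grows geometrically \cite{RS11}, and also if $f$ is entire and univalent on $U$ \cite{RS18}. Bara\'nski, Fagella, Jarque and Karpi\'nska \cite{BFJK} showed that for simply connected $U$ of finite degree the answer is decided by the \emph{type} of $f|_U$, which is hyperbolic, simply parabolic or doubly parabolic (see Theorem~\ref{thm:cowen}). In terms of the hyperbolic distance $\varrho_U$, the last case is the one where $\varrho_U(f^{n+1}(z),f^n(z))\to0$ for $z\in U$.

To state the results, take a Riemann map $\varphi:\D\to U$ and put
\[
g=\varphi^{-1}\circ f\circ\varphi .
\]
The iterates of $g$ converge in $\D$ to a point $p\in\bdd$, the \emph{Denjoy--Wolff point}. It is called \emph{non-singular} if $g$ continues holomorphically to a neighbourhood of $p$. This holds whenever $f|_U$ has finite degree, because $g$ is then a finite Blaschke product.

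For non-singular $p$, the first assertion of the following theorem is \cite[Theorem~A]{BFJK}. Our main purpose is to give it a simpler proof, in which that hypothesis plays no role.

\begin{ThmA}
Suppose that $U$ is a simply connected invariant Baker domain of a meromorphic map $f:\C\to\clC$, and that $f|_U$ is of hyperbolic or simply parabolic type. Then $\mathcal I(f)\cap\bd U$ has full harmonic measure. In fact, for every $z\in U$,
\begin{equation}\label{eq:main}
\int_{\bd U}\ \sum_{n=0}^\infty\chi\big(f^n(x),f^n(z)\big)^2\,d\omega_z(x)<\infty,
\end{equation}
where $\chi$ is the chordal distance and $\omega_z$ is the harmonic measure seen from $z$.
\end{ThmA}

\begin{rem}
To our knowledge, Theorem~A is new for singular $p$; see \cite[Section~6.6]{BR} and \cite{Jove} for recent accounts of the problem. It was known that for these two types the iterates of $g$ tend to $p$ almost everywhere on $\bdd$ \cite{DM,BMS,PC}. As Jov\'e points out in \cite{Jove}, this gives convergence only in the Carath\'eodory topology of $U$, which is not enough when the cluster set of $\varphi$ at $p$ is non-degenerate.
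\end{rem}

The proof in \cite{BFJK}, which builds on \cite{RS18}, cuts a neighbourhood of $p$ into pieces by means of linearizing or Fatou coordinates. On each piece it applies a Pfl\"uger-type capacity estimate, together with the theorems of Koebe and Bagemihl. It then passes to the whole circle by Aaronson's ergodic dichotomy. We use none of these tools. After $\varphi$ is replaced by a bounded univalent map $\Phi$, the $n$-th term of \eqref{eq:main} is bounded by the integral of $|\Phi'|^2$ against a weight centred at $g^n(0)$. By the Schwarz--Pick Lemma the sum of the weights is bounded, so the whole series is at most a constant times the area of $\Phi(\D)$.

The idea that finiteness of area should be the source of summability is due to Rippon and Stallard \cite{RS18}. Almost everywhere convergence of boundary orbits was derived from summability conditions on one interior orbit in \cite{Aa78,BMS,RS11,BEFRS}. For general domains those conditions prescribe a rate at which the orbit approaches the boundary, whereas no rate enters here.

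We also give short proofs of the other half of the dichotomy and of its extension to infinite degree, that is, of \cite[Theorems~B and~C]{BFJK}.

\begin{ThmB}
Suppose that $U$ is a simply connected invariant Baker domain of a meromorphic map $f:\C\to\clC$, and that $f|_U$ is of doubly parabolic type. If the Denjoy--Wolff point of $g$ is non-singular, in particular if $f|_U$ has finite degree, then almost every point of $\bd U$ with respect to harmonic measure has an orbit dense in $\bd U$.
\end{ThmB}

\begin{ThmC}
Suppose that $U$ is a simply connected invariant Baker domain of a meromorphic map $f:\C\to\clC$, and that there are $z\in U$ and $r>1$ with
\[
\varrho_U(f^{n+1}(z),f^n(z))\le\frac1n+O\Big(\frac1{n^r}\Big)\qquad\text{as }n\to\infty .
\]
Then almost every point of $\bd U$ with respect to harmonic measure has an orbit dense in $\bd U$.
\end{ThmC}

\begin{rem}
In Theorem~B the hypothesis on $p$ cannot be dropped, by an example of Aaronson (see \cite{Aa81} and \cite[Example~1.3]{BFJK}). As in \cite{BFJK}, we obtain Theorems~B and~C from the divergence of $\sum(1-|g^n(0)|)$. That criterion goes back to Neuwirth \cite{Neu}, Aaronson \cite{Aa78} and Doering--Ma\~n\'e \cite{DM} (see \cite[Theorem~1.2]{BEFRS}), and we claim no novelty for it. We prove it directly from Harnack's inequality and the Blaschke condition. Thus the theorems on conservativity, exactness and invariant measures quoted in \cite{BFJK} are not needed, and neither is the asymptotic expansion of the hyperbolic step from \cite{Berg}.
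\end{rem}

Section~\ref{sec:prelim} collects the classical facts we use. Theorems~A, C and~B are proved in Sections~\ref{sec:A}, \ref{sec:C} and~\ref{sec:B}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}

From now on $U$ is a simply connected invariant Baker domain of $f$, the maps $\varphi$ and $g$ are as above, and
\[
w_n=g^n(0).
\]
Since $\varphi(w_n)\to\infty$, the points $w_n$ are distinct. The point $\varphi(0)\in U$ may be chosen freely. Closures and boundaries are taken in $\C$. We write $\lambda$ for the normalized Lebesgue measure on $\bdd$, $dA$ for the area element, $F^*$ for the radial limit of a function $F$ on $\D$, and $\HH$ for the upper half-plane. The hyperbolic distance is normalized by $\varrho_\D(0,w)=\ln\frac{1+|w|}{1-|w|}$.

For $v,w\in\D$ let
\[
K(v,w)=1-\Big|\frac{v-w}{1-\overline vw}\Big|^2 .
\]
For a holomorphic map $\psi:\D\to\HH$, the Schwarz--Pick Lemma reads
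\begin{equation}\label{eq:pick}
K(v,w)\le\frac{4\Im\psi(v)\,\Im\psi(w)}{\big|\psi(v)-\overline{\psi(w)}\big|^2},
\end{equation}
with equality if $\psi$ is bijective.

\subsection*{Boundary behaviour of holomorphic maps}

The next two theorems can be found in \cite[Chapters~1 and~2]{Duren}.

\begin{thm}[{\bf Fatou, Riesz, Blaschke}]\label{thm:fatou}
\mbox{}
\begin{itemize}
\item[\rm(a)] The bounded harmonic functions on $\D$ are the Poisson integrals of bounded Borel functions on $\bdd$. The Poisson integral of such a function $h$ has radial limit $h$ almost everywhere.
\item[\rm(b)] If $F\not\equiv0$ is bounded and holomorphic in $\D$, then $F^*\ne0$ almost everywhere, and the zeros $a_k$ of $F$ satisfy $\sum(1-|a_k|)<\infty$.
\end{itemize}
\end{thm}

\begin{thm}[{\bf Littlewood's subordination inequality}]\label{thm:little}
If $F(w)=\sum c_kw^k$ is bounded and holomorphic in $\D$, and $h:\D\to\D$ is holomorphic with $h(0)=0$, then
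\[
\int_{\bdd}|(F\circ h)^*|^2\,d\lambda\le\int_{\bdd}|F^*|^2\,d\lambda=\sum|c_k|^2 .
\]
\end{thm}

The usual square root trick reduces the study of boundary orbits to that of bounded functions.

\begin{lem}\label{lem:bounded}
We can write $\varphi=R\circ\Phi$, with $R$ rational and $\Phi$ bounded and univalent in $\D$, so that the following holds for almost every $\zeta\in\bdd$. The limit $x=\varphi^*(\zeta)$ exists, its whole orbit is defined and lies in $\bd U$, and
\begin{equation}\label{eq:orbit}
f^n(x)=R\big((\Phi\circ g^n)^*(\zeta)\big)\qquad\text{for all }n\ge0 .
\end{equation}
Moreover, $g$ is an inner function, i.e.\ $|g^*|=1$ almost everywhere.
\end{lem}

\begin{proof}
Take $b\in\C\setminus U$ and a holomorphic square root $\sigma$ of $\varphi-b$. Then $\sigma$ is univalent, and $\sigma(\D)$ is disjoint from $-\sigma(\D)$, which is a neighbourhood of $-\sigma(0)$. Hence $\Phi=1/(\sigma+\sigma(0))$ is bounded and univalent, and $\varphi=R\circ\Phi$ with $R(u)=b+(1/u-\sigma(0))^2$.

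For almost every $\zeta$ all the limits $(\Phi\circ g^n)^*(\zeta)$ exist and are non-zero. For such $\zeta$ the map $f^n\circ\varphi=R\circ\Phi\circ g^n$ has a finite radial limit $x_n$, equal to the right-hand side of \eqref{eq:orbit}. Continuity of $f$ gives $x_{n+1}=f(x_n)$. As $x_0\in\bd U\subset\mathcal J(f)$, every $x_n$ lies in $\overline U\cap\mathcal J(f)=\bd U$. Finally, $\varphi(g(t\zeta))\to x_1\in\bd U$ as $t\to1^-$, which forces $|g(t\zeta)|\to1$.
\end{proof}

\begin{defn}[{\bf Harmonic measure}]
For $z=\varphi(w)$, the harmonic measure $\omega_z$ on $\bd U$ is the push-forward by $\varphi^*$ of the Poisson measure $\frac{1-|w|^2}{|\zeta-w|^2}\,d\lambda(\zeta)$. It does not depend on the choice of $\varphi$, and its null sets do not depend on $z$.
\end{defn}

In Section~\ref{sec:C} we need the fact that simply connected domains are regular for the Dirichlet problem (see \cite[Chapter~4]{Ransford}), in the following form.

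\begin{thm}\label{thm:regular}
If $h:\bd U\to\R$ is continuous with compact support, then $\int h\,d\omega_z\to h(x)$ as $z\in U$ tends to any point $x\in\bd U$. In particular, non-empty relatively open subsets of $\bd U$ have positive harmonic measure.
\end{thm}

\subsection*{Baker--Pommerenke--Cowen classification}

Since $g$ has no fixed point in $\D$, the following two theorems apply to it.

\begin{thm}[{\bf Denjoy--Wolff}, see {\cite[Chapter~5]{Shapiro}}]\label{thm:DW}
There is $p\in\bdd$ such that $g^n\to p$ in $\D$. Moreover, the M\"obius map $N(w)=i(p+w)/(p-w)$ of $\D$ onto $\HH$ satisfies $\Im N(g(w))\ge\Im N(w)$ for $w\in\D$.
\end{thm}

The second theorem defines the type of $f|_U$. A domain is \emph{absorbing} for a self-map if it is forward invariant and every compact set is mapped into it by some iterate.

\begin{thm}[{\bf Cowen} \cite{Cowen}]\label{thm:cowen}
There is a holomorphic map $\psi:\D\to\Omega$ with $\psi\circ g=T\circ\psi$, which sends a simply connected absorbing domain for $g$ univalently onto one for $T$, where
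\begin{align*}
&\Omega=\HH,\quad T(s)=as,\ a>1 &&\text{$($hyperbolic type$)$, or}\\
&\Omega=\HH,\quad T(s)=s\pm1 &&\text{$($simply parabolic type$)$, or}\\
&\Omega=\C,\quad T(s)=s+1 &&\text{$($doubly parabolic type$)$.}
\end{align*}
\end{thm}

The third case occurs exactly when $\varrho_\D(w_{n+1},w_n)\to0$ (see \cite{Konig} and \cite[Theorem~A]{absorb}). In the first two cases we use only the functional equation and the inclusion $\psi(\D)\subset\HH$.

\section{Proof of Theorem~A}\label{sec:A}

We start with a form of the classical Littlewood--Paley estimate (compare \cite[Section~VI.3]{Garnett}).

\begin{lem}\label{lem:variance}
Let $\Phi$ be bounded and holomorphic in $\D$, let $h:\D\to\D$ be holomorphic and let $v=h(0)$. Then
\[
\int_{\bdd}\big|(\Phi\circ h)^*-\Phi(v)\big|^2\,d\lambda\le\frac2\pi\int_\D K(v,w)\,|\Phi'(w)|^2\,dA(w).
\]
\end{lem}

\begin{proof}
The involution $M(w)=(v-w)/(1-\overline vw)$ exchanges $0$ and $v$. Put $F=\Phi\circ M-\Phi(v)$ and write $F(w)=\sum_{k\ge1}c_kw^k$. Then $\Phi\circ h-\Phi(v)=F\circ(M\circ h)$, and $M\circ h$ fixes $0$. By Theorem~\ref{thm:little}, the left-hand side is at most
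\[
\sum_{k\ge1}|c_k|^2\le2\sum_{k\ge1}\frac k{k+1}|c_k|^2=\frac2\pi\int_\D(1-|u|^2)\,|F'(u)|^2\,dA(u),
\]
where the last integral is computed in polar coordinates. Now substitute $u=M(w)$.
\end{proof}

The type of $f|_U$ enters only through the next lemma. It says that the orbit $(w_n)$ satisfies Carleson's condition, in line with the known interpolation properties of such orbits (compare \cite[Section~4]{Cowen}).

\begin{lem}\label{lem:sum}
If $f|_U$ is of hyperbolic or simply parabolic type, then there is $C<\infty$ such that
\[
\sum_{n=0}^\infty K(w_n,w)\le C\qquad\text{for all }w\in\D .
\]
\end{lem}

\begin{proof}
Take $\psi:\D\to\HH$ and $T$ from Theorem~\ref{thm:cowen}, so that $\psi(w_n)=T^n(\psi(0))$. Put $y=\Im\psi(0)$ and $\eta=\Im\psi(w)$. If $T(s)=as$, then \eqref{eq:pick} gives
\[
K(w_n,w)\le\frac{4a^ny\eta}{(a^ny+\eta)^2}\le4\min\Big(\frac{a^ny}{\eta},\frac{\eta}{a^ny}\Big).
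\]
Summing two geometric series, we can take $C=8a/(a-1)$. If $T(s)=s\pm1$, then \eqref{eq:pick} gives
\[
K(w_n,w)\le\frac{4y\eta}{(n-\xi)^2+(y+\eta)^2},\qquad\text{where }\xi=\pm\Re(\psi(w)-\psi(0)).
\]
As a function of $n\in\R$, the right-hand side first increases and then decreases. Its sum over the integers is therefore at most its maximum plus its integral, hence at most $1+4\pi y\eta/(y+\eta)$. So we can take $C=1+4\pi y$.
\end{proof}

\begin{proof}[Proof of Theorem~\rm A]
Choose $\varphi$ with $\varphi(0)=z$, and take $\Phi$ and $R$ from Lemma~\ref{lem:bounded}. Apply Lemma~\ref{lem:variance} to $h=g^n$ and sum over $n$. By Lemma~\ref{lem:sum}, and since $\Phi$ is univalent and bounded,
\[
\int_{\bdd}\ \sum_{n=0}^\infty\big|(\Phi\circ g^n)^*-\Phi(w_n)\big|^2\,d\lambda
\le\frac{2C}\pi\int_\D|\Phi'|^2\,dA=\frac{2C}\pi\area\Phi(\D)<\infty .
\]
The rational map $R$ is Lipschitz from the Euclidean to the chordal distance, and $R(\Phi(w_n))=f^n(z)$. In view of \eqref{eq:orbit}, this proves \eqref{eq:main}. Consequently $\chi(f^n(x),f^n(z))\to0$ for $\omega_z$-almost every $x$. Since $f^n(z)\to\infty$, all these points $x$ escape.
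\end{proof}

\section{Proof of Theorem~C}\label{sec:C}

We first recall the equality case of L\"owner's Lemma (compare \cite[Corollary~1.5]{DM}).

\begin{lem}\label{lem:lowner}
For $z\in U$ and Borel sets $B\subset\bd U$ we have $\omega_{f(z)}(B)=\omega_z(f^{-1}(B)\cap\bd U)$.
\end{lem}

\begin{proof}
Let $h:\bd U\to\R$ be continuous with compact support and put $H(z)=\int h\,d\omega_z$. By Lemma~\ref{lem:bounded} and Theorem~\ref{thm:regular}, the bounded harmonic function $H\circ f\circ\varphi$ has radial limit $h\circ f\circ\varphi^*$ almost everywhere, so it is the Poisson integral of this limit. In other words, $\int h\,d\omega_{f(z)}=\int h\circ f\,d\omega_z$. As $h$ is arbitrary, the two measures agree.
\end{proof}

The next lemma is the criterion mentioned in the introduction. Testing ergodicity on invariant functions in the interior is a classical device (see \cite{Neu,Aa78}).

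\begin{lem}\label{lem:dense}
If $\sum(1-|w_n|)=\infty$, then almost every point of $\bd U$ with respect to harmonic measure has an orbit dense in $\bd U$.
\end{lem}

\begin{proof}
Let $D$ be an open disc meeting $\bd U$, and let $X$ be the Borel set of points whose whole orbit is defined and lies in $\bd U\setminus D$. It is enough to prove that $X$ is a null set, because countably many discs suffice to test density, and almost every orbit stays in $\bd U$ by Lemma~\ref{lem:bounded}.

The function $u(w)=\omega_{\varphi(w)}(X)$ is harmonic in $\D$, with values in $[0,1]$. Since $X\subset f^{-1}(X)$, Lemma~\ref{lem:lowner} shows that the harmonic function $v=u\circ g-u$ is non-negative. By telescoping and Harnack's inequality,
\[
1\ge u(w_{m+1})-u(0)=\sum_{n=0}^m v(w_n)\ge\frac{v(0)}2\sum_{n=0}^m(1-|w_n|)
\]
for all $m$. Hence $v(0)=0$, so $v\equiv0$ and $u\circ g=u$.

Let $F$ be holomorphic in $\D$ with $\Re F=u$. Then $F\circ g=F+ic$ for a constant $c\in\R$. Choose a real $t\ne0$ with $tc\in2\pi\Z$. The bounded holomorphic function $E=e^{tF}$ satisfies $E\circ g=E$, so $E-E(0)$ vanishes at all the points $w_n$. By Theorem~\ref{thm:fatou}(b), $E$ is constant, and so is $u=t^{-1}\ln|E|$.

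Finally, $u^*=0$ almost everywhere on $(\varphi^*)^{-1}(D)$ by Theorem~\ref{thm:fatou}(a), and this set has positive measure by Theorem~\ref{thm:regular}. Thus $u\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\rm C]
Choose $\varphi$ with $\varphi(0)=z$. The triangle inequality and the hypothesis give
\[
\ln\frac1{1-|w_n|}\le\varrho_\D(0,w_n)\le\sum_{k=0}^{n-1}\varrho_U(f^{k+1}(z),f^k(z))\le\ln n+O(1).
\]
Hence $1-|w_n|\ge c/n$ for some $c>0$ and all $n\ge1$, and Lemma~\ref{lem:dense} applies.
\end{proof}

\section{Proof of Theorem~B}\label{sec:B}

Again it suffices to show that $1-|w_n|\ge c/n$. Sharper estimates are known (see \cite{Berg}, \cite[Theorem~6.1]{DM} and \cite[Section~3]{Ivrii}), but this one follows at once from the Laurent expansion at the Denjoy--Wolff point.

With $N$ as in Theorem~\ref{thm:DW}, put $G=N\circ g\circ N^{-1}$, $s_n=N(w_n)$ and $y_n=\Im s_n$. Then $s_0=i$, $s_{n+1}=G(s_n)$, $s_n\to\infty$ and $y_n\ge1$. The type is doubly parabolic, so $\varrho_\HH(s_{n+1},s_n)\to0$, that is,
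\begin{equation}\label{eq:step}
|s_{n+1}-s_n|=o(y_n).
\end{equation}
In particular $G(s_n)/s_n\to1$. As $p$ is non-singular, $G$ is meromorphic at $\infty$, and therefore has a simple pole there with leading coefficient $1$. As $g$ is inner, $G$ is real on the real axis near $\infty$. Consequently
\[
G(s)=s+\beta+Q(1/s),
\]
where $\beta\in\R$ and $Q$ is a convergent power series with real coefficients and $Q(0)=0$. Near $0$ we have $|\Im Q(u)|=\frac12|Q(u)-Q(\overline u)|\le L|\Im u|$ for some constant $L$. Hence, for large $n$,
\begin{equation}\label{eq:rec}
s_{n+1}=s_n+\beta+O(1/|s_n|),\qquad y_{n+1}\le y_n\big(1+L/|s_n|^2\big).
\end{equation}

Suppose that $\beta\ne0$. Then $s_n/n\to\beta$ gives $\sum|s_n|^{-2}<\infty$, so $(y_n)$ is bounded by \eqref{eq:rec}. Now \eqref{eq:step} yields $\beta=\lim(s_{n+1}-s_n)=0$, a contradiction.

Thus $\beta=0$. Squaring the first relation in \eqref{eq:rec} gives $s_{n+1}^2=s_n^2+O(1)$, whence $|s_n|^2=O(n)$. By the equality case of \eqref{eq:pick},
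\[
1-|w_n|\ge\frac{K(w_n,0)}2=\frac{2y_n}{|s_n+i|^2}\ge\frac cn
\]
for some $c>0$ and all $n\ge1$. Theorem~B now follows from Lemma~\ref{lem:dense}. \qed

\begin{thebibliography}{BEFRS24}

\bibitem[Aar78]{Aa78}
J.~Aaronson, \emph{Ergodic theory for inner functions of the upper half plane}, Ann. Inst. H. Poincar\'e Sect. B \textbf{14} (1978), 233--253.

\bibitem[Aar81]{Aa81}
J.~Aaronson, \emph{A remark on the exactness of inner functions}, J. London Math. Soc. (2) \textbf{23} (1981), 469--474.

\bibitem[BFJK15]{absorb}
K.~Bara\'nski, N.~Fagella, X.~Jarque and B.~Karpi\'nska, \emph{Absorbing sets and Baker domains for holomorphic maps}, J. London Math. Soc. (2) \textbf{92} (2015), 144--162.

\bibitem[BFJK19]{BFJK}
K.~Bara\'nski, N.~Fagella, X.~Jarque and B.~Karpi\'nska, \emph{Escaping points in the boundaries of Baker domains}, J. Anal. Math. \textbf{137} (2019), 679--706; arXiv:1511.02897.

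\bibitem[BEFRS24]{BEFRS}
A.~M. Benini, V.~Evdoridou, N.~Fagella, P.~J. Rippon and G.~M. Stallard, \emph{Boundary dynamics for holomorphic sequences, non-autonomous dynamical systems and wandering domains}, Adv. Math. \textbf{446} (2024), 109673.

\bibitem[Ber01]{Berg}
W.~Bergweiler, \emph{Singularities in Baker domains}, Comput. Methods Funct. Theory \textbf{1} (2001), 41--49.

\bibitem[BR25]{BR}
W.~Bergweiler and L.~Rempe, \emph{The escaping set in transcendental dynamics}, arXiv:2507.11370.

\bibitem[BMS05]{BMS}
P.~S. Bourdon, V.~Matache and J.~H. Shapiro, \emph{On convergence to the Denjoy--Wolff point}, Illinois J. Math. \textbf{49} (2005), 405--430.

\bibitem[Cow81]{Cowen}
C.~C. Cowen, \emph{Iteration and the solution of functional equations for functions analytic in the unit disk}, Trans. Amer. Math. Soc. \textbf{265} (1981), 69--95.

\bibitem[DM91]{DM}
C.~I. Doering and R.~Ma\~n\'e, \emph{The dynamics of inner functions}, Ensaios Matem\'aticos, vol.~3, Sociedade Brasileira de Matem\'atica, 1991.

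\bibitem[Dur70]{Duren}
P.~L. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, 1970.

\bibitem[Gar07]{Garnett}
J.~B. Garnett, \emph{Bounded analytic functions}, Graduate Texts in Mathematics, vol.~236, Springer, 2007.

\bibitem[Ivr26]{Ivrii}
O.~Ivrii, \emph{Dynamics of simply parabolic inner functions}, arXiv:2606.19260.

\bibitem[Jov24]{Jove}
A.~Jov\'e, \emph{Boundaries of hyperbolic and simply parabolic Baker domains}, arXiv:2410.19726.

\bibitem[K\"on99]{Konig}
H.~K\"onig, \emph{Conformal conjugacies in Baker domains}, J. London Math. Soc. (2) \textbf{59} (1999), 153--170.

\bibitem[Neu78]{Neu}
J.~H. Neuwirth, \emph{Ergodicity of some mappings of the circle and the line}, Israel J. Math. \textbf{31} (1978), 359--367.

\bibitem[PC04]{PC}
P.~Poggi-Corradini, \emph{Pointwise convergence on the boundary in the Denjoy--Wolff Theorem}, arXiv:math/0407133.

\bibitem[Ran95]{Ransford}
T.~Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.

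\bibitem[RS11]{RS11}
P.~J. Rippon and G.~M. Stallard, \emph{Boundaries of escaping Fatou components}, Proc. Amer. Math. Soc. \textbf{139} (2011), 2807--2820.

\bibitem[RS18]{RS18}
P.~J. Rippon and G.~M. Stallard, \emph{Boundaries of univalent Baker domains}, J. Anal. Math. \textbf{134} (2018), 801--810; arXiv:1411.6999.

\bibitem[Sha93]{Shapiro}
J.~H. Shapiro, \emph{Composition operators and classical function theory}, Springer, 1993.

\end{thebibliography}

\end{document}
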